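# The order of growth of the index gap of the systole function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved that every critical point of the systole function on $\mathcal M_{g,n}$ has index at least $C\log\log(g+n)$. We show that, up to absolute multiplicative constants and for all $(g,n)$, the least index is
$$\frac{2g-2+n}{\log\left(2+\frac g{n+1}\right)}.$$
The lower bound comes from the inequality $(\operatorname{ind}X+1)\operatorname{sys}X\ge4\log(1+\sqrt2)\,|\chi(X)|$, whose constant is optimal. The upper bound comes from a new construction of critical points of prescribed topological type. In particular, in every large genus there is a closed hyperbolic surface whose systoles fill and number $O(g/\log g)$.

## 1. Introduction

Assume $3g-3+n>0$. The systole function is a topological Morse function on the Teichmüller space $\mathcal T_{g,n}$ [Ak]. Let $\mu(g,n)$ be the least index of a critical point. By [C2], this is also the least index of a critical point in $\mathcal M_{g,n}$ of Chen's smoothed function $\operatorname{sys}_T$, for small $T$.

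### Previous results

*Lower bounds.* Chen [C1] proved that $\mu(g,n)\ge C\log\log(g+n)$. A better bound is implicit in the literature. An, Ihringer and Irmer [AII] observe that, by [S2, Lemma 9], the index is at least the cardinality of a minimal filling set of systoles minus one. Anderson, Parlier and Pettet [APP] show that such a set has at least $(\pi-o(1))g/\log g$ elements, and Fanoni and Parlier [FP2] treat filling sets of systoles on surfaces with cusps. We therefore regard
$$\mu(g,0)\ge(\pi-o(1))\,g/\log g$$
as known.

*Upper bounds.* Schmutz Schaller [S2] proved that $\mu(g,0)\le2g-1$. Fortier Bourque [FB] proved that $\liminf\mu(g,0)/g=0$; see [IM] for a quantitative version of his construction. Recently Mathieu [Ma] constructed, for infinitely many $g$, arithmetic surfaces filled by their $O(g/\log g)$ systoles. These give $\mu(g,0)=O(g/\log g)$ along a sequence of genera. As he points out, the best bound on the number of filling systoles known for all genera was $2g$.

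### New results

**Theorem A.** *There are absolute constants $c,C>0$ such that, for all $(g,n)$,*
$$c\,\frac{2g-2+n}{\log\left(2+\frac g{n+1}\right)}\ \le\ \mu(g,n)\ \le\ C\,\frac{2g-2+n}{\log\left(2+\frac g{n+1}\right)}.$$

Theorem A follows from two more precise statements. Put
$$a_0=2\log(1+\sqrt2)=\operatorname{arccosh}3=1.7627\ldots$$

**Theorem B.** *Every critical point $X\in\mathcal T_{g,n}$ satisfies*
$$(\operatorname{ind}X+1)\operatorname{sys}X\ \ge\ 2a_0\,(2g-2+n).$$
*In particular, $\mu(g,0)\ge(2a_0-o(1))\,g/\log g$, where $2a_0=3.525\ldots>\pi$, and $\mu(0,n)>n/2-2$.*

**Theorem C.** *There are absolute constants $A,k_0$ with the following property. Let $k\ge k_0$ with $k\equiv2\pmod4$, and let $g\ge(n+1)e^{Ak}$. Then there is a critical point $X\in\mathcal T_{g,n}$ with $\operatorname{sys}X\le ka_0$ and*
$$\operatorname{ind}X+1\ \le\ \#\{\text{systoles of }X\}\ \le\ \frac2k\left(2g-2+n+\sqrt g\right).$$

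Theorem C is the main contribution. With $n=0$ and $k$ proportional to $\log g$, it lowers the bound valid in all genera from linear to $O(g/\log g)$, both for the index and for the number of filling systoles. It also shows that Theorem B is asymptotically sharp along every sequence with $g/(n+1)\to\infty$. We do not determine an asymptotic constant for $\mu$ itself.

To prove Theorem C, we build a cover of the square punctured torus that has genus exactly $g$ and somewhat more than $n$ cusps. We fill in the extra cusps and minimize the largest length in a distinguished system of curves. An involution forces all these lengths to be equal at the minimum. A stable isoperimetric inequality shows that all other curves remain longer. Covers of right-angled tilings were used for this problem in [FB, IM, Ma], and the principle that filling large cusps changes the geometry little is due to Brooks [Br].

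### Standard facts and conventions

A finite set of simple closed geodesics *fills* if its complementary regions are discs or once-punctured discs. If it does not fill, then some simple closed geodesic crosses none of its members. Gradients are taken in the Weil–Petersson metric.

* **(F1)** [Ak] A point $X$ is critical if and only if $\sum w_\gamma\nabla\ell_\gamma=0$ for some strictly positive weights $w_\gamma$ on the systoles of $X$. The index is then the rank of these gradients.
* **(F2)** [Ri] If the simple closed geodesics $\gamma,\delta$ are equal or disjoint, then $\langle\nabla\ell_\gamma,\nabla\ell_\delta\rangle>0$.
* **(F3)** [Ke, Wo] The total length of a filling set is a proper function on $\mathcal T_{g,n}$. Any two points are joined by a Weil–Petersson geodesic, and length functions are strictly convex along it.
* **(F4)** If $g\ge1$, then $\operatorname{sys}\le2\log g+O(1)$, uniformly in $n$ [FP1]. If $n\ge2$, then $\operatorname{sys}\le4\operatorname{arccosh}\frac{6g-6+3n}{n}$ [S1].
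* **(F5)** [FM, Lemma 2.9] Consider finitely many essential simple closed curves that are pairwise non-isotopic and in minimal position, with no three intersecting pairwise. Then one ambient isotopy takes them all to their geodesic representatives.

The letters $c,C$ denote positive absolute constants, which may change from line to line. "Large" means larger than an absolute constant. We put $\lambda=1/\sqrt2=1/\cosh(a_0/2)$.

## 2. An inequality for triangles

Consider a hyperbolic triangle with base of length $a$, base angles $\alpha,\beta$, and apex angle $\psi$. The apex may be ideal, in which case $\psi=0$. Put
$$D=\lambda(a-a_0)+\alpha+\beta-\frac\pi2,\qquad \Delta=\max\left(|a-a_0|,\ \left|\alpha-\frac\pi4\right|,\ \left|\beta-\frac\pi4\right|\right).$$

**Lemma 2.1.**

1. *We have $D+\psi\ge0$. Equivalently, the area of the triangle is at most $\frac\pi2+\lambda(a-a_0)$.*
2. *There is $\varepsilon_0>0$ such that $D+\psi^2\ge c\min(1,\Delta^2)$ whenever $\psi\le\varepsilon_0$.*

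*Proof.* Let $s=(\alpha+\beta)/2$ and $t=(\alpha-\beta)/2$, so that $|t|<s<\pi/2$. Define $\sigma=\sigma(a)\in(0,\pi/2)$ by $\sin\sigma=1/\cosh(a/2)$. The law of cosines
$$\cosh a\,\sin\alpha\sin\beta=\cos\psi+\cos\alpha\cos\beta$$
and the identity $\sin\alpha\sin\beta=\sin^2s-\sin^2t$ give
$$\sin^2s=\sin^2\sigma\,\cos^2(\psi/2)+\cos^2\sigma\,\sin^2t.\tag{2.1}$$
Hence $\sin s\ge\sin\sigma\cos(\psi/2)\ge\sin(\sigma-\psi/2)$. It follows that $2s+\psi\ge2\sigma$, so
$$D+\psi\ \ge\ G(a):=\lambda(a-a_0)+2\sigma(a)-\frac\pi2.$$
We have $G'(a)=\lambda-1/\cosh(a/2)$. Thus $G''>0$ and $G(a_0)=G'(a_0)=0$. This proves (1).

Suppose that $\psi\to0$ and $\limsup D\le0$ along a sequence of triangles. The last display gives $D\to0$ and $a\to a_0$. Then $s\to\pi/4$, and (2.1) gives $t\to0$.

Near $(a,t,\psi)=(a_0,0,0)$, equation (2.1) defines $s$ as a smooth function, with $2(s-\sigma)=t^2-\psi^2/4$ up to terms of third order. Up to such terms,
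$$D+\psi^2=\tfrac12G''(a_0)(a-a_0)^2+t^2+\tfrac34\psi^2.$$
Also $\Delta\le C(|a-a_0|+|t|+\psi)$ near this point. So there is $\varepsilon_0>0$ such that $D+\psi^2\ge c\Delta^2$ whenever $\psi\le\varepsilon_0$ and $D\le\varepsilon_0$. If $D>\varepsilon_0$, then (2) holds with any $c\le\varepsilon_0$. ∎

## 3. The lower bound

For closed surfaces, the next proposition follows from the sharp theorem of Gao, Wang and Wang [GWW]. We give a short independent proof that allows cusps.

**Proposition 3.1.** *A filling set of simple closed geodesics on $X$ has total length $\ell\ge2a_0|\chi(X)|$.*

*Proof.* Perturb the curves near their multiple points. This gives a 4-valent graph of length at most $\ell+1$ whose faces are discs or once-punctured discs. If such a graph has $V$ vertices and $F_0$ unpunctured faces, then Euler's formula gives $V=|\chi(X)|+F_0$.

Suppose that two opposite corners at a vertex belong to distinct faces, at least one of which is unpunctured. Smooth the crossing so as to join these faces, without increasing length. The faces are still discs or once-punctured discs, so the result is connected. It has $V-1\ge1$ vertices, so it is again a 4-valent graph. Repeat until no such vertex remains.

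Now let $f$ be an unpunctured face. If $f$ has a corner at a vertex $v$, then it also has the opposite corner. It therefore borders all four half-edges at $v$, and so has a corner at every neighbour of $v$. By connectedness, $f$ occupies at least two corners at every vertex. Hence $F_0\le2$ and $V\le|\chi(X)|+2$.

Cone each face from an interior point or from its cusp. This divides $X$ into $4V$ topological triangles, two based on each edge. Straighten them: in the universal cover, replace each edge and each triangle by the geodesic one with the same, possibly ideal, vertices. The resulting map $X\to X$ is properly homotopic to the identity, so it is onto. Straightening does not lengthen the bases.

Since $\pi/2-\lambda a_0>0$, the area bound of Lemma 2.1(1) also holds for degenerate triangles. Summing it gives
$$2\pi|\chi(X)|\ \le\ 4\big(|\chi(X)|+2\big)\left(\frac\pi2-\lambda a_0\right)+2\lambda(\ell+1).$$
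Thus $\ell\ge2a_0|\chi(X)|-C$. Apply this to the preimage of the curves in a connected cover of degree $d$, divide by $d$, and let $d\to\infty$. ∎

*Proof of Theorem B.* Let $r=\operatorname{ind}X$. By (F1), the origin lies in the convex hull of the gradients of the systoles, and these span a space of dimension $r$. By Carathéodory's theorem, the origin is a convex combination of at most $r+1$ of them.

The corresponding systoles fill. Otherwise some simple closed geodesic $\delta$ crosses none of them, and pairing the combination with $\nabla\ell_\delta$ contradicts (F2). Proposition 3.1 now gives $(r+1)\operatorname{sys}X\ge2a_0|\chi(X)|$.

The two special cases follow from (F4), which gives $\operatorname{sys}<4a_0$ in genus $0$. ∎

## 4. A regular cover of the square torus

Let $x,y$ be the translations that pair the opposite sides of a regular ideal quadrilateral and whose axes pass through its centre $o$. The axes are perpendicular, and both translation lengths equal $a_0$. The group $\Pi=\langle x,y\rangle$ is free, and $\mathbb H/\Pi$ is the square once-punctured torus. The axes project to two simple closed geodesics, which we call *horizontal* and *vertical*.

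On any cover of $\mathbb H/\Pi$, the preimage of these geodesics is a 4-valent graph with edges of length $a_0$. We call it the *grid*, and we call its complementary regions *faces*. The cover deformation retracts to its grid. A cover of finite degree $V$ has $V$ vertices, Euler characteristic $-V$, and one cusp in each face.

The grid in $\mathbb H$ is the Cayley tree of $\Pi$. Each of its faces is isometric to the right-angled convex polygon $P_\infty$ in the upper half-plane with vertices
$$z_j=2j+i,\qquad j\in\mathbb Z.$$

From now on, $k=2h$ is large, $h$ is odd, and $L=ka_0$. Let $\Pi'$ be the kernel of the natural map $\Pi\to(\mathbb Z/2)^2$.

**Lemma 4.1.** *There is a normal subgroup $N$ of $\Pi$, contained in $\Pi'$ and of index at most $e^{Ck}$, such that:*

1. *every hyperbolic element of $N$ with translation length at most $L+1$ is conjugate in $\Pi$ to $x^{\pm k}$ or $y^{\pm k}$;*
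2. *in $\Pi/N$, the elements $x,y$ have order $k$, and $[x,y]$ has odd order.*

*Proof.* Let $K\subset\Pi'$ be the normal closure of $x^k$ and $y^k$ in $\Pi$.

*Step 1: short elements of $K$.* Let $w\in K\setminus\{1\}$ be conjugate to neither $x^{\pm k}$ nor $y^{\pm k}$. We claim that $w$ is hyperbolic, with translation length at least $(2k-4)a_0>L+1$.

This is clear if $w$ is conjugate to a power of $x$ or $y$. Otherwise we may assume that $w=x^{p_1}y^{q_1}\cdots x^{p_r}y^{q_r}$ with nonzero exponents. At least two exponents are divisible by $k$. Indeed, if at most one were, we could move that syllable to the front by a cyclic permutation and obtain a nonempty reduced word in $\Pi/K=\mathbb Z/k*\mathbb Z/k$.

So the tree path from $o$ to $w^jo$ contains $2j$ edge-disjoint straight segments of $k$ edges each. At every interior vertex of these segments, take the grid line perpendicular to the segment. Because the grid is a tree, these lines are pairwise disjoint and the path crosses each exactly once. The geodesic from $o$ to $w^jo$ therefore crosses them all, in the same order. Consecutive lines on one segment are at distance $a_0$. Hence $d(o,w^jo)\ge2j(k-2)a_0$, which proves the claim.

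*Step 2: a representation in characteristic two.* We use the classical method of representing a free product by polynomial matrices. The group $\Pi'$ has the free basis
$$x^2,\quad y^2,\quad yx^2y^{-1},\quad xy^2x^{-1},\quad[x,y],$$
and $K$ is the normal closure in $\Pi'$ of the $h$-th powers of the first four elements. Thus $\Pi'/K$ embeds in the free product of six cyclic groups $\langle u_1\rangle,\dots,\langle u_6\rangle$ of order $h$, by sending the basis to $u_1,u_2,u_3,u_4,u_5u_6$.

Let $q$ be a power of $2$ with $h\mid q-1$, and let $\zeta\in\mathbb F_q^\times$ have order $h$. In $\mathrm{SL}_2(\mathbb F_q[z])$, put
$$H=\begin{pmatrix}\zeta&0\\ \zeta-\zeta^{-1}&\zeta^{-1}\end{pmatrix},\qquad E(f)=\begin{pmatrix}1&f\\0&1\end{pmatrix},$$
and send $u_i$ to $E(z^i)HE(-z^i)$. The lower left entry of $H^j$ is $\zeta^j-\zeta^{-j}$, which is nonzero unless $h\mid j$.

Consider a nonempty reduced word $u_{i_1}^{j_1}\cdots u_{i_r}^{j_r}$. The lower left entry of its image is
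$$\prod_{\nu=1}^r\left(\zeta^{j_\nu}-\zeta^{-j_\nu}\right)\prod_{\nu=1}^{r-1}\left(z^{i_{\nu+1}}-z^{i_\nu}\right)+\text{terms of lower degree}.$$
This is a nonzero polynomial of degree at most $6r$.

*Step 3: specialization.* Let
$$W=\{w\in\Pi'\setminus K:\ d(o,wo)\le L+3\}.$$
By area, the ball of radius $L+3$ about $o$ contains at most $e^{Ck}$ points of $\Pi o$. So $|W|\le e^{Ck}$.

The perpendicular bisector of a grid edge is a side of the tiling by ideal quadrilaterals, so it meets the tree only in that edge. Hence the distance from $o$ increases from vertex to vertex along any reduced tree path starting at $o$. It follows that every $w\in W$ has word length at most $e^{Ck}$ in $x,y$. The same then holds, with a larger $C$, in the generators $u_i$.

The product over $w\in W$ of the polynomials from Step 2 therefore has degree at most $Q=e^{Ck}$, a bound independent of $q$. The order of $2$ modulo $h$ is less than $h$, so we can choose $q$ with $Q<q\le2^hQ$. Specialize $z$ to an element of $\mathbb F_q$ that is not a root of the product. This gives a homomorphism
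$$\Theta:\Pi'\to\mathrm{SL}_2(\mathbb F_q)$$
that kills $K$ but no element of $W$. Let $N$ be the intersection of the at most four $\Pi$-conjugates of $\ker\Theta$. It contains $K$ and has index at most $4q^{12}\le e^{Ck}$.

The axis of any hyperbolic element of $\Pi$ meets the grid. So a hyperbolic element of $N$ of translation length at most $L+1$ has a conjugate that moves $o$ by at most $L+1+a_0<L+3$. This conjugate lies in $\ker\Theta$, and hence in $K$. Step 1 now gives (1). It follows that $x$ and $y$ have order exactly $k$ modulo $N$.

Finally, let $w$ be the conjugate of $[x,y]$ by one of $1,x,y,xy$. Then $w^2$ is parabolic, so it is not in $K$ by Step 1. Since $k$ is large, $w^2\in W$, and so $\Theta(w)^2\ne1$. For even $q$, an element of $\mathrm{SL}_2(\mathbb F_q)$ either has trace $0$ and square $1$, or has distinct eigenvalues and odd order. Thus these four elements $\Theta(w)$ have odd order. The order of $[x,y]$ modulo $N$ is the least common multiple of their orders. ∎

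Let $Z=\mathbb H/N$, and let $m$ be the order of $[x,y]$ modulo $N$. Then $Z$ has $V_Z=[\Pi:N]\le e^{Ck}$ vertices and $F_Z=V_Z/m$ faces, each with $4m$ sides. Since $4\mid V_Z$ and $m$ is odd, $F_Z$ is even.

**Lemma 4.2.** *Any fixed finite set of faces in $\mathbb H$ projects to pairwise distinct faces of $Z$ for all sufficiently large $k$.*

*Proof.* Let $f\ne f'$ be faces, and let $p,p'$ be the positively oriented parabolic generators of their stabilizers in $\Pi$. In suitable coordinates,
$$p=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad p'=\begin{pmatrix}1&0\\-v&1\end{pmatrix},\qquad u,v>0.$$
So $pp'^{-1}$ has trace $2+uv$ and is hyperbolic. If $f$ and $f'$ have the same image in $Z$, then $p'$ is conjugate to $p$ by an element of $N$. By normality, $pp'^{-1}\in N$. This element does not depend on $k$, which contradicts Lemma 4.1(1) for sufficiently large $k$. ∎

## 5. Covers of prescribed genus

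**Proposition 5.1.** *There is an absolute constant $B$ with the following property. Let $M\ge1$ be an integer, and suppose that $g\ge M(n+1)e^{Bk}$. Then $Z$ has a connected finite cover $Y$, with a deck involution $\iota$, such that:*

1. *$Y$ has genus $g$ and $F$ cusps, where $n\le F\le n+e^{Bk}$.*
2. *Every face of $Y$ has at least $M$ sides.*
3. *The set $\Gamma$ of horizontal and vertical geodesics of $Y$ has $2(2g-2+F)/k$ elements, each with $k$ edges. Every other closed geodesic is longer than $L+1$.*
4. *Every $\gamma\in\Gamma$ satisfies $\iota\gamma\ne\gamma$, and has an edge whose two adjacent faces are distinct and each $\iota$-invariant.*

*Proof.* *Special vertices.* The grid of $\mathbb H/\Pi'$ is the $2\times2$ grid on a torus. Each of its four faces has exactly one corner at each of its four vertices. Call a vertex of $Z$ *special* if it lies over the image of $o$ in $\mathbb H/\Pi'$.

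The four faces at a special vertex are distinct. Along a face of $Z$, every fourth corner is special, so there are $m$ special corners. Orient the boundary of each face so that it passes from a horizontal edge to a vertical edge at its special corners.

Fix a face $f_0$ and two consecutive special corners $v_0,v_1$ on it, in this order. By Lemma 4.2, $v_0\ne v_1$, and $f_0$ is the only face incident to both. Call the seven faces incident to $v_0$ or $v_1$ *exceptional*.

Lemma 4.2 also shows that the sixteen faces adjacent to eight consecutive edges of a horizontal or vertical geodesic are distinct. (In both applications there are only finitely many configurations up to $\Pi$, and $N$ is normal.) Hence:

$(*)$ *Every horizontal or vertical geodesic of $Z$ has an edge whose adjacent faces are distinct and not exceptional.*

*The degree.* Let $d$ be the least positive integer with $d\equiv2\pmod{2m}$ and
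$$F:=dV_Z-(2g-2)\ \ge\ n+F_Z+18.$$
Then $d$ is even and coprime to $m$, and
$$F\le n+F_Z+18+2mV_Z\le n+e^{Ck}.$$
For a suitable absolute constant $B$, we therefore have $F\le n+e^{Bk}$ and
$$d\ge(2g-2)/V_Z\ge MF.$$
Since $F-F_Z$ is even and at least $18$, we can write
$$F-F_Z=6p+8J,\qquad p\in\{0,1,2,3\},\quad J\ge0.$$
Note that $(2J+3)M\le FM/2\le d/2$.

*Permutations.* On $\mathbb Z/d$, let $\tau(j)=j+1$, and let $\xi$ be the power of $\tau$ with $\xi^m=\tau$. Define $\theta_0=(0,\ d/2)$ and, for $1\le i\le J+1$,
$$\theta_i=\big((2i-1)M,\ 2iM\big)\,\big(\tfrac d2+(2i-1)M,\ \tfrac d2+2iM\big).$$
All these permutations commute with $\tau^{d/2}$.

Place $\mathbb Z/d$ on a circle, and draw each of the transpositions above as a chord. The chords are disjoint, and their endpoints are at least $M$ steps apart. Consequently, if $\varphi$ is a product of $r$ distinct transpositions from this list, then $\tau\varphi$ has exactly $r+1$ cycles, each of length at least $M$. The cycles correspond to the regions cut out by the $r$ chords.

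Let $\varphi_1$ be the element of $\{1,\theta_0,\theta_1,\theta_0\theta_1\}$ that consists of $p$ transpositions. Put $\varphi_0=\varphi_1\theta_2\cdots\theta_{J+1}$. To each vertex $v$ of $Z$, assign a permutation $\rho_v$ as follows:
$$\rho_{v_0}=\varphi_0\xi,\qquad\rho_{v_1}=\xi\varphi_1,$$
while $\rho_v=\xi$ at all other special vertices and $\rho_v=1$ at non-special vertices.

*The cover.* Take $d$ copies, indexed by $\mathbb Z/d$, of each horizontal and each vertical geodesic of $Z$. At each vertex $v$, join copy $j$ of the horizontal geodesic to copy $\rho_v(j)$ of the vertical geodesic. This defines a $d$-fold cover of the grid, and hence a cover $Y\to Z$.

The monodromy around a face is the product of the $\rho_v$ over its special corners, taken in order from right to left. Up to conjugacy, it is given by the following table.

| Faces of $Z$ | Monodromy | Number of cycles |
|---|---|---|
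| the $F_Z-7$ non-exceptional faces | $\tau$ | $1$ |
| the three faces at $v_0$ other than $f_0$ | $\tau\varphi_0$ | $1+p+2J$ |
| the three faces at $v_1$ other than $f_0$ | $\tau\varphi_1$ | $1+p$ |
| $f_0$ | $\tau\varphi_1\varphi_0$ | $1+2J$ |

Since $\tau$ is transitive, $Y$ is connected. It has $F_Z+6p+8J=F$ cusps and Euler characteristic $-dV_Z=-(2g-2+F)$. This proves (1). Every cycle has length at least $M$, which proves (2).

By construction, the horizontal and vertical geodesics of $Z$ lift homeomorphically. The grid of $Y$ has $2dV_Z$ edges. Together with Lemma 4.1, this proves (3).

The permutation $\tau^{d/2}$ commutes with every $\rho_v$. So sending copy $j$ to copy $j+d/2$ defines a deck involution $\iota$ that preserves no curve of $\Gamma$. A non-exceptional face has a single preimage, which must be $\iota$-invariant. Thus $(*)$ gives (4). ∎

## 6. Nearly regular polygons

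Call a convex polygon, or an edge path in its boundary, *$\eta$-regular* if its side lengths are within $\eta$ of $a_0$ and its angles are within $\eta$ of $\pi/2$. We compare such a path with a path in $\partial P_\infty$ having the same number of edges, using the correspondence that is affine on each edge.

**Lemma 6.1.** *Let $R\ge1$ be an integer with $R^3\eta\le1$. After an isometry, each point of an $\eta$-regular path of $2R$ edges is within $CR^3\eta$ of the corresponding point of the path $z_{-R},\dots,z_R$. The same holds for the geodesic segments joining the endpoints of the two paths.*

*Proof.* Moving a frame along an edge and turning at the next vertex is right multiplication by a matrix in $\mathrm{SL}_2(\mathbb R)$. This matrix depends smoothly on the length and the angle. For $P_\infty$ it is a fixed matrix $U$, conjugate to $z\mapsto z+2$. Hence $\|U^j\|\le C(1+|j|)$.

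For the given path, the matrices are $UE_i$ with $E_i=I+O(\eta)$. For $j\le2R$,
$$U^{-j}(UE_1)\cdots(UE_j)=\prod_{i=1}^jU^{-(j-i)}E_iU^{j-i}=\prod_{i=1}^j\big(I+O(R^2\eta)\big)=I+O(R^3\eta).$$
After we align the initial frames, corresponding vertices are therefore within $CR^3\eta$. The remaining assertions follow from convexity of the distance function. ∎

Let $P$ be a convex polygon, either compact or with one cusp in its interior. Let $a_1,a_2,\dots$ be its side lengths and $\omega_1,\omega_2,\dots$ its interior angles. Define
$$\mathcal E(P)=\sum_{i\ge1}\left(\lambda(a_i-a_0)+\omega_i-\frac\pi2\right),$$
and let $\Delta(P)$ be the least $\eta$ for which $P$ is $\eta$-regular.

**Lemma 6.2.** *If $P$ has a cusp, then $\mathcal E(P)\ge c\min(1,\Delta(P)^2)$. If $P$ is compact with at least $M$ sides, and $M$ is large, then*
$$\mathcal E(P)\ \ge\ c\min(1,\Delta(P)^2)-CM^{-1/16}.$$

*Proof.* Cone $P$ from its cusp, or from any interior point if $P$ is compact. Let $D_i,\Delta_i,\psi_i$ be the quantities of Section 2 for the resulting triangles. Then
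$$\mathcal E(P)=\sum D_i,\qquad\Delta(P)\le2\max\Delta_i.$$
If $P$ has a cusp, then all $\psi_i$ vanish, and Lemma 2.1(2) gives the claim.

Now let $P$ be compact. We may assume that $\mathcal E(P)\le1$. We will find a cone point for which all the apex angles are small.

Start with any cone point. By Lemma 2.1(1), the numbers $e_i=D_i+2\psi_i$ satisfy $e_i\ge\psi_i\ge0$. Since $\sum\psi_i=2\pi$, we have $\sum e_i\le1+4\pi$.

Put $R=\lfloor M^{1/8}\rfloor$. By averaging, there are $2R$ consecutive sides on which $e_i\le CR/M$. On these sides $\psi_i$ is small and $D_i+\psi_i^2\le e_i$. By Lemma 2.1(2), they form an $\eta$-regular path $\Lambda$ with $\eta=C\sqrt{R/M}$. Thus $R^3\eta\le CM^{-1/16}$.

Close up $\Lambda$ by the diagonal joining its endpoints. By Lemma 6.1, after an isometry, this closed curve is pointwise within distance $1$ of the boundary of the polygon with vertices $z_{-R},\dots,z_R$. That polygon contains the set
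$$\{z:\ \operatorname{Im}z\ge2,\ |z|\le R\},$$
and so contains the hyperbolic disc of radius $\frac12\log R-1$ about $i\sqrt R$. By homotopy invariance of winding numbers, the polygon bounded by $\Lambda$ and its diagonal contains the concentric open disc of radius $r=\frac12\log R-2$. Hence $P$ contains this disc too.

Now cone $P$ from the centre of this disc. By convexity, each side lies on a complete geodesic at distance at least $r$ from the centre. So the new apex angles satisfy $\sin(\psi_i/2)\le1/\cosh r$. This gives $\psi_i\le CM^{-1/16}$, and hence
$$\sum\psi_i^2\le2\pi\max\psi_i\le CM^{-1/16}.$$
Summing Lemma 2.1(2) over the new triangles finishes the proof. ∎

## 7. The critical points

### Proof of Theorem C

Let $B$ be the constant of Proposition 5.1, and put
$$M=\left\lceil e^{(16B+256)k}\right\rceil,\qquad A=17B+257.$$
If $g\ge(n+1)e^{Ak}$, then the proposition applies and gives $Y$, $\iota$ and $\Gamma$.

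The involution $\iota$ fixes at least one of the $F\ge n$ cusps. So there is an $\iota$-invariant set of exactly $n$ cusps. Fill in the other cusps conformally. This gives a Riemann surface $\Sigma\supset Y$ of type $(g,n)$, to which $\iota$ extends.

**Step 1: the configuration $\Gamma$ persists throughout $\mathcal T(\Sigma)$.**

Let $\overline Y$ be the closed surface obtained by filling in all the cusps. Suppose that $S\subset\overline Y$ is a disc bounded by a curve of $\Gamma$, an annulus bounded by two such curves, or a bigon between two of them. Then $S$ is a union of $r\ge1$ faces. By Gauss–Bonnet, $S\cap Y$ has area at most $2\pi r$. But each face of $Y$ has area at least $M\pi/2>2\pi$, a contradiction.

Hence the curves of $\Gamma$ are essential and non-peripheral in $\Sigma$, pairwise non-isotopic, and in minimal position. Among any three of them, two are both horizontal or both vertical, and so are disjoint.

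By (F5), at every point of $\mathcal T(\Sigma)$ the geodesic representatives of $\Gamma$ form a graph isotopic to the grid. Its faces are convex polygons with at least $M$ sides. Of these, $n$ have a cusp and at most $e^{Bk}$ are compact. In particular, $\Gamma$ fills.

**Step 2: a point with equal lengths and positive weights.**

Let $\Phi=\max_{\gamma\in\Gamma}\ell_\gamma$. By (F3), $\Phi$ is proper and strictly convex, so it has a unique minimum point $X\in\mathcal T(\Sigma)$. Since $\iota$ permutes $\Gamma$, it fixes $X$.

No tangent direction at $X$ decreases all the lengths that are equal to $\Phi(X)$. So there are weights $w_\gamma\ge0$, not all zero and supported on the curves of length $\Phi(X)$, such that
$$\sum_{\gamma\in\Gamma}w_\gamma\nabla\ell_\gamma(X)=0.\tag{7.1}$$
After averaging under $\iota$, we may assume that $w_{\iota\gamma}=w_\gamma$.

Suppose that $w_\gamma=0$ for some $\gamma$. By Proposition 5.1(4), $\gamma$ has an edge $e$ whose adjacent faces $f\ne f'$ are both invariant. The edge $\iota e$ lies on $\iota\gamma\ne\gamma$ and is also adjacent to $f$ and $f'$. Join the midpoints of $e$ and $\iota e$ by one arc in $f$ and one arc in $f'$.

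The result is a simple closed curve $\delta$ that crosses $\gamma$ exactly once, so it is essential and non-peripheral. It misses every curve of $\Gamma$ other than $\gamma$ and $\iota\gamma$, and these two have weight zero. Pairing (7.1) with $\nabla\ell_\delta$ contradicts (F2).

So all the weights are positive, and all the curves of $\Gamma$ have length $\Phi(X)$.

**Step 3: the faces of $X$ are nearly regular.**

By the Schwarz–Pick lemma, the inclusion $Y\to\Sigma$ does not increase hyperbolic length. Hence
$$\Phi(X)\le\Phi(\Sigma)\le L.$$
In a sum over all faces of $X$, each edge occurs twice, and the four angles at each vertex add up to $2\pi$. Therefore
$$\sum_P\mathcal E(P)=2\lambda\sum_{\gamma\in\Gamma}\big(\ell_\gamma(X)-ka_0\big)\le0.$$
Lemma 6.2 now gives
$$\sum_P\min(1,\Delta(P)^2)\le Ce^{Bk}M^{-1/16}\le Ce^{-16k}.$$
So every face of $X$ is $\eta$-regular, with $\eta=Ce^{-8k}$.

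**Step 4: all other closed geodesics are longer than $L$.**

Put $R=\lceil e^{L+4}\rceil$. Since $a_0<2$, we have $R^3\eta\le Ce^{-2k}$ and $2R+1<M$.

Let $\widetilde P\subset\mathbb H$ be a lift of a face of $X$. It is a convex polygon, with infinitely many sides if the face has a cusp. Let $p,q\in\partial\widetilde P$ satisfy $d(p,q)\le L$. Let $\Lambda$ be the boundary path of $2R$ edges centred at an endpoint of an edge containing $p$.

Compare $\Lambda$ with $z_{-R},\dots,z_R$ by Lemma 6.1. The error is less than $1$. The geodesic through $z_{-R}$ and $z_R$ is at distance at least $\log2R$ from $z_0$. So the distance from $p$ to the diagonal joining the ends of $\Lambda$ is at least
$$\log2R-a_0-2>L.$$
This diagonal separates $p$ from $\partial\widetilde P\setminus\Lambda$ inside $\widetilde P$. Hence $q\in\Lambda$. The points $p',q'\in\partial P_\infty$ corresponding to $p,q$ then satisfy
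$$d(p',q')\le d(p,q)+Ce^{-2k}.\tag{7.2}$$

Suppose now that $\delta\notin\Gamma$ is a primitive closed geodesic on $X$ of length at most $L$. The grid cuts $\delta$ into chords of faces. By the collar lemma [Bu, Chapter 4], the horizontal geodesics have disjoint collars of half-width at least $e^{-L/2}$, and so do the vertical geodesics. The number of chords is therefore at most $2Le^{L/2}\le Ce^k$.

Choose the marking $\Sigma\to X$ to map the grid of $Y$ to the grid of $X$, affinely on each edge. Homotope each chord of $\delta$, keeping its endpoints fixed, to the subpath of $\Lambda$ found above. Transfer these paths to $Y$ by the marking, and tighten each one in $Y$, again keeping its endpoints fixed. By (7.2), the result is a closed curve $\delta'\subset Y$ of length at most
$$L+Ce^ke^{-2k}\le L+1.$$

The curve $\delta'$ is homotopic to $\delta$ in $\Sigma$. It is neither trivial nor peripheral in $Y$, since otherwise it would be trivial or peripheral in $\Sigma$. By Proposition 5.1(3), it is homotopic to a curve of $\Gamma$. Hence $\delta\in\Gamma$, a contradiction.

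**Conclusion.** By Steps 2–4, the systoles of $X$ are exactly the curves of $\Gamma$, and $\operatorname{sys}X\le ka_0$. By (7.1) and (F1), $X$ is critical, with index at most $|\Gamma|-1$. Finally,
$$|\Gamma|=\frac2k(2g-2+F),\qquad F\le n+e^{Bk}\le n+\sqrt g.\qquad∎$$

### Proof of Theorem A

Put $u=\log\left(2+\frac g{n+1}\right)$.

By (F4), we have $\operatorname{sys}\le Cu$ on $\mathcal T_{g,n}$: use the first bound for $n\le1$ and the second for $n\ge2$. Length gradients are nonzero by (F2), so every index is at least $1$. Theorem B gives
$$2\mu(g,n)\ \ge\ \mu(g,n)+1\ \ge\ c\,\frac{2g-2+n}{u}.$$

For the upper bound, suppose first that $g\ge(n+1)e^{A(k_0+4)}$. Take the largest $k$ allowed in Theorem C. Then $k\ge cu$, and so $\mu(g,n)\le C(2g-2+n)/u$.

In the remaining case, $u$ is bounded by an absolute constant. By Mumford's compactness theorem, the systole function attains a maximum, and this is a critical point. Hence
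$$\mu(g,n)\le\dim\mathcal T_{g,n}\le3(2g-2+n)\le C\,\frac{2g-2+n}{u}.\qquad∎$$
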